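# Tree Majorants for the Fermionic Renormalization Group Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman, Knörrer and Trubowitz bounded an abstract fermionic renormalization group map at norm parameter $\alpha$ in terms of its argument at parameter $8\alpha$. Under the same hypotheses we replace $8\alpha$ by $\alpha+\frac{1+\sqrt2}{2}+\varepsilon$, and majorize the map by a sum over trees with the optimal weight per line. For a class of kernel norms that includes the $L_1$–$L_\infty$ norm we reach $\alpha+1+\varepsilon$. The constant $1$ is optimal in that class, and it is not sufficient for general seminorms.

**Contents.** §I Introduction. §II The Renormalization Group Map. §III A Tree Expansion with Two Fields per Vertex. §IV Connected Pfaffians. §V Lower Bounds. Appendix A: Gram Covariances. References. Notation.

## I. Introduction

Let $W$ be an even Grassmann function and $C$ a covariance. The renormalization group map sends $W$ to
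$$\Omega_C(W)(\psi)=\log\tfrac1Z\int e^{W(\psi+\xi)}\,d\mu_C(\xi),$$
where $Z$ removes the constant term. Its Taylor coefficients are sums of connected Feynman diagrams. In [FKT] they are controlled by two constants. A contraction bound $\mathfrak c$ pays for a line that joins two separate pieces of a diagram. An integral bound $b$ pays for integrating out a set of legs. Interactions are measured by a norm $N(W;\alpha)$ that gives each leg the weight $\alpha b$. The main result there, [FKT, Theorem II.28], states that for $\alpha\ge1$
$$N\big(\Omega_C({:}W{:})-W;\alpha\big)\le\frac2{\alpha^2}\,\frac{N(W;8\alpha)^2}{1-\frac4{\alpha^2}N(W;8\alpha)}\qquad\text{if } N(W;8\alpha)_{\mathbf 0}<\frac{\alpha^2}4 .\tag{I.1}$$

We ask how much of the loss from $8\alpha$ to $\alpha$ is necessary. Gaussian convolution costs $\frac12$ in $\alpha$, and so does Wick ordering. The natural guess is therefore $\alpha+1+\varepsilon$. We prove the following.

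- Under the hypotheses of [FKT], $\alpha+\frac{1+\sqrt2}2+\varepsilon$ suffices.
- For kernel norms, $\alpha+1+\varepsilon$ suffices, and $1$ cannot be lowered in this class.
- For general seminorms the guess is false: $\alpha+1.003$ does not suffice.

The closest earlier results concern the $L_1$–$L_\infty$ norm. For a covariance with Gram constant $b/2$, and without Wick ordering, Salmhofer and Wieczerkowski [SW] obtain $\alpha+1$. The tree expansion of [L, SW] in fact gives $\alpha+\frac12+\varepsilon$. Obernolte and Salmhofer [OS] give a recent proof of convergence by binary trees. These arguments bound the minors of $C$ after entrywise multiplication by an interpolation matrix. They need a Gram representation or the determinant bound of [PS], and an integral bound supplies neither.

Hamilton–Jacobi majorants go back to [BK] and were proposed for fermions in [BW]. The gap in [BW] is addressed in [KMS] for the $L_1$–$L_\infty$ norm. That paper works with Gram covariances and remarks that bounds on their moments are the essential input. Theorem II.8(iii) below limits what any argument can extract from a contraction bound and an integral bound alone.

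The results are stated in §II. In §III we rearrange the Brydges–Battle–Federbush interpolation [B] so that each vertex sees at most two independent copies of the field. In §IV we prove a tree bound for connected Pfaffians that assumes only a bound on principal Pfaffians. The lower bounds are in §V. In Appendix A we return to Gram covariances and remove the $\varepsilon$ from $\alpha+\frac12+\varepsilon$. Whether this can be done was left open in [SW, §2.3].

## II. The Renormalization Group Map

### II.1 Seminorms

As in [FKT], seminorms may take values in the set $\mathfrak N_d$ of formal power series in $d$ variables with coefficients in $[0,\infty]$, ordered coefficientwise. The constant term of $X\in\mathfrak N_d$ is $X_{\mathbf 0}$. On a first reading one may take $d=0$.

**Definition II.1.** A *system* consists of a graded superalgebra $A=\bigoplus_m A_m$, a complex vector space $V$, an antisymmetric bilinear form $C$ on $V$, seminorms on the spaces $A_m\otimes V^{\otimes n}$, and constants $\mathfrak c\in\mathfrak N_d$, $b>0$, subject to the following conditions.

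(i) The seminorms are invariant under permutations of the $n$ factors and vanish when $m=n=0$.

(ii) Contracting one factor of $f$ with one factor of $f'$ by means of $C$ gives a tensor of seminorm at most $\mathfrak c\|f\|\|f'\|$.

(iii) Integrating any $k$ factors of $f$ with respect to $d\mu_C$ gives a tensor of seminorm at most $(b/2)^k\|f\|$.

These are the hypotheses of (I.1); see [FKT, Definitions II.18 and II.25]. We extend the seminorms to $A\otimes V^{\otimes n}$ by summing over $m$. Elements of $A\otimes\bigwedge^nV$ are regarded as antisymmetric tensors. By (i), antisymmetrization does not increase the seminorm.

**Definition II.2.** Let $f=\sum_nf_n$ with $f_n\in A\otimes\bigwedge^nV$. For $\alpha>0$ and $p\ge2$ set
$$N(f;\alpha)=\frac{\mathfrak c}{b^2}\sum_n(\alpha b)^n\|f_n\|,\qquad \tau_p(f;\alpha)=\frac1{p!}\,\frac{d^{\,p-2}}{d\alpha^{p-2}}\,N'(f;\alpha)^p ,$$
where $N'=dN/d\alpha$.

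We call $\tau_p$ the *tree majorant*. By Lagrange inversion, $\phi=N+\sum_{p\ge2}t^{p-1}\tau_p$ solves the Hamilton–Jacobi equation $\partial_t\phi=\frac12(\partial_\alpha\phi)^2$.

**Definition II.3.** Let $A=\mathbb C$ and let $\{\xi_i\}$ be a basis of $V$, so that tensors are given by kernels $\varphi(i_1,\dots,i_n)$. Let $\mathcal J$ be the set of $i$ such that $C_{ij}\ne0$ for some $j$. A system is a *kernel system* if

(i) $\big|\int\xi_{i_1}\cdots\xi_{i_n}\,d\mu_C\big|\le(b/2)^n$ for all $i_1,\dots,i_n$;

(ii) $|\varphi|\le|\varphi'|$ implies $\|\varphi\|\le\|\varphi'\|$;

(iii) summing one argument over $\mathcal J$ does not increase the seminorm;

(iv) the kernel $\varphi(i_1,\dots,i_n)\,C_{i_1j_1}\,\varphi'(j_1,\dots,j_k)$ has seminorm at most $\mathfrak c\|\varphi\|\|\varphi'\|$.

**Example II.4.** The $L_1$–$L_\infty$ norm of $\varphi$ is the largest value obtained by fixing one argument and summing $|\varphi|$ over the others. Take $\mathfrak c=\sup_i\sum_j|C_{ij}|$ and any $b$ that obeys (i). This is a kernel system. It is exactly the setting of [FKT, Example II.26], so for this norm Definition II.3 adds no hypothesis.

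### II.2 Estimates on the renormalization group map

Let $\Omega^{(p)}_C$ be the term of order $p$ in the Taylor series of $\Omega_C$. Up to a constant, $\Omega_C^{(1)}({:}W{:})=W$.

**Theorem II.5.** *In every system, for all even $W$, all $p\ge2$ and all $\alpha>0$,*
$$N\big(\Omega^{(p)}_C(W);\alpha\big)\le\tau_p\big(W;\alpha+\tfrac1{\sqrt2}\big),\qquad N\big(\Omega^{(p)}_C({:}W{:});\alpha\big)\le\tau_p\big(W;\alpha+\tfrac{1+\sqrt2}2\big).$$

**Theorem II.6.** *In every kernel system, for all even $W$, all $p\ge2$ and all $\alpha>0$,*
$$N\big(\Omega^{(p)}_C(W);\alpha\big)\le3^{p-1}\tau_p\big(W;\alpha+\tfrac12\big),\qquad N\big(\Omega^{(p)}_C({:}W{:});\alpha\big)\le3^{p-1}\tau_p(W;\alpha+1).$$

These theorems are proved in §III and §IV.

**Corollary II.7.** *Let $(\theta,K)=\big(\frac{1+\sqrt2}2,1\big)$. In a kernel system one may instead take $(\theta,K)=(1,3)$. Let $\alpha,\varepsilon>0$ and $\beta=\alpha+\theta+\varepsilon$. On the set of even $W$ with $N(W;\beta)_{\mathbf 0}<\frac{\varepsilon^2}{2K}$, the Taylor series of $\Omega_C({:}W{:})$ converges to an analytic map, and*
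$$N\big(\Omega_C({:}W{:})-W;\alpha\big)\le\frac K{2\varepsilon^2}\,\frac{N(W;\beta)^2}{1-\frac{2K}{\varepsilon^2}N(W;\beta)} .$$

*Proof.* Put $a=\alpha+\theta$. Then $p(p-1)\tau_p(W;a)$ is the coefficient of $x^{p-2}$ in $N'(W;a+x)^p$. All coefficients are nonnegative, so for every $x>0$
$$\tau_p(W;a)\le\frac{x^2}{p(p-1)}\Big(\frac{N'(W;a+x)}x\Big)^p .$$
Take $x=\varepsilon/2$. Since $N'$ is convex,
$$\varepsilon N'(W;a+\tfrac\varepsilon2)\le\int_a^{a+\varepsilon}N'(W;s)\,ds\le N(W;\beta).$$
Hence $K^{p-1}\tau_p(W;a)\le\frac{\varepsilon^2}{8K}\big(\frac{2K}{\varepsilon^2}N(W;\beta)\big)^p$. Summing over $p\ge2$ gives the estimate. The convergence is uniform on smaller balls, which gives analyticity. ∎

For $\alpha\ge1$, the choice $\beta=3\alpha$ already yields (I.1) with $3\alpha$ in place of $8\alpha$. The choice $\beta=8\alpha$ enlarges the radius from $\alpha^2/4$ to more than $16\alpha^2$.

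Fix $\alpha>0$. Call $\theta\ge0$ *admissible* for a class of systems if there is a $K$ such that
$$N\big(\Omega_C^{(p)}({:}W{:});\alpha\big)\le K^p\,N(W;\alpha+\theta)^p$$
for all $p\ge2$, all systems in the class and all even $W$. By Cauchy's inequality, this holds whenever the map is analytic and bounded on a ball of $N(\,\cdot\,;\alpha+\theta)$, uniformly over the class.

**Theorem II.8.** *(i) For every even $n\ge2$ and every $P$, there are a system with the $L_1$–$L_\infty$ norm and a $W\neq0$ of degree $n$ such that $N(\Omega^{(p)}_C({:}W{:});\alpha)=\tau_p(W;\alpha)$ for all $\alpha$ and all $2\le p\le P$.*

*(ii) No $\theta<1$ is admissible for kernel systems.*

*(iii) No $\theta<(32/27)^{1/56}=1.00303\ldots$ is admissible for all systems.*

This is proved in §V. For $W$ of degree $n$, $\tau_p(W;\alpha)$ is a multiple of $\alpha^{(n-2)p+2}$. So by (i), the radius of convergence given by Theorem II.5 is optimal up to a factor that tends to $1$ as $\alpha\to\infty$. By (ii) and Corollary II.7, the infimum of the admissible $\theta$ for kernel systems is exactly $1$, for every $\alpha$.

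Two questions remain open. For the class of all systems we only locate this infimum between $1.003$ and $1.208$. We also do not know whether the factor $3^{p-1}$ in Theorem II.6 can be removed.

## III. A Tree Expansion with Two Fields per Vertex

### III.1 Diagrams

Fix $p\ge2$ and even elements $W_v\in A\otimes\bigwedge^{n_v}V$, $1\le v\le p$. The $n_v$ factors of $W_v$ are the *legs* of the *vertex* $v$. Set
$$n=\textstyle\sum_vn_v,\qquad n'=n-2(p-1).$$

A *diagram* $\gamma$ is a set of disjoint pairs of legs, called *lines*. A *tadpole* is a line with both legs at one vertex. The value $\mathrm{Val}(\gamma)$ is obtained from $W_1\otimes\dots\otimes W_p$ by contracting each line with $C$, with the usual fermionic sign, and antisymmetrizing the remaining legs. Since the $W_v$ are antisymmetric, it depends only on the multigraph that $\gamma$ induces on the vertices.

By Wick's theorem, the symmetric multilinear map associated to $p!\,\Omega_C^{(p)}$ is, up to a constant,
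$$\mathcal E(W_1,\dots,W_p)=\sum_{\gamma\text{ connected}}\mathrm{Val}(\gamma).$$
Wick ordering the $W_v$ deletes the diagrams that have tadpoles. Let $\mathcal E_\ell$ be the contribution of the diagrams with $p-1+\ell$ lines. It has degree $n'-2\ell$.

A *tree* is a connected diagram with $p-1$ lines, and $\mathcal T$ is the set of trees. By Cayley's formula with prescribed degrees $d_v$, and then Vandermonde's identity,
$$|\mathcal T|=\sum_{d_1+\dots+d_p=2p-2}\frac{(p-2)!}{\prod_v(d_v-1)!}\prod_v\frac{n_v!}{(n_v-d_v)!}=n_1\cdots n_p\,\frac{(n-p)!}{n'!}.\tag{III.1}$$
If $n'<0$ or some $n_v=0$, there are no connected diagrams.

For disjoint sets of legs $X_j$, write $\gamma\sim(X_j)$ if $\gamma$ is a union of perfect matchings, one of each $X_j$.

**Lemma III.1.** *Let $T\in\mathcal T$ and let the $X_j$ be disjoint sets of legs not used by $T$. Then*
$$\Big\|\sum_{\gamma\sim(X_j)}\mathrm{Val}(T\cup\gamma)\Big\|\le\mathfrak c^{p-1}(b/2)^{\sum_j|X_j|}\prod_v\|W_v\| .$$

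*Proof.* Up to a sign, the sum is produced as follows. Attach the vertices one at a time along $T$. Then integrate out the sets $X_j$ one at a time. Finally antisymmetrize. Apply Definition II.1 at each step. ∎

**Lemma III.2.** *Fix $p$. Suppose that, for all $W_1,\dots,W_p$ as above and all $\ell$,*
$$\|\mathcal E_\ell\|\le K\,|\mathcal T|\binom{n'}{2\ell}(\theta b)^{2\ell}\,\mathfrak c^{p-1}\prod_v\|W_v\| .\tag{III.2}$$
*Then, for all even $W$,*
$$N(\Omega_C^{(p)}(W);\alpha)\le K\tau_p(W;\alpha+\theta),\qquad N(\Omega_C^{(p)}({:}W{:});\alpha)\le K\tau_p(W;\alpha+\theta+\tfrac12).$$

*Proof.* Multiply (III.2) by $\mathfrak cb^{-2}(\alpha b)^{n'-2\ell}$ and sum over $\ell$. With $a=\alpha+\theta$, (III.1) gives
$$N(\mathcal E;\alpha)\le K\,\frac{(n-p)!}{n'!}\,a^{n'}\prod_v\mathfrak c\,n_vb^{n_v-2}\|W_v\|=K\,\frac{d^{\,p-2}}{da^{p-2}}\prod_vN'(W_v;a).$$
Letting each $W_v$ run over the homogeneous parts of $W$ proves the first bound.

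For the second, recall that ${:}W{:}(\psi)=\int W(\psi+i\xi)\,d\mu_C(\xi)$. So if $f$ has degree $k$, the part of ${:}f{:}$ of degree $k-j$ has seminorm at most $\binom kj(b/2)^j\|f\|$. Thus $N({:}W{:};\alpha)$ is dominated by $N(W;\alpha+\frac12)$ coefficient by coefficient in $\alpha$. Consequently $\tau_p({:}W{:};a)\le\tau_p(W;a+\frac12)$. ∎

### III.2 The interpolation

Let $e_0,e_1,\dots$ be the standard basis of real $\ell^2$. Define a curve of unit vectors by
$$u(j+s)=\cos\tfrac{\pi s}2\;e_j+\sin\tfrac{\pi s}2\;e_{j+1}\qquad(j=0,1,\dots,\quad 0\le s\le1),$$
and set $\kappa(y,y')=\langle u(y),u(y')\rangle$. We need two properties.

First, the coordinates $u_j(y)$ are nonnegative and
$$\textstyle\sum_ju_j(y)\le\sqrt2 .\tag{III.3}$$

Second, $\kappa(y,y')$ decreases from $1$ to $0$ as $y'$ increases from $y$. Indeed, let $y=j+s$. Then $\kappa$ equals $\cos\frac\pi2(s'-s)$ at $y'=j+s'$, equals $\sin\frac{\pi s}2\cos\frac{\pi s'}2$ at $y'=j+1+s'$, and vanishes for $y'\ge j+2$.

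Root each tree at the vertex $1$, let $\hat w$ be the parent of $w$, and put $y_1=0$. By the second property,
$$d\nu_T(y)=\prod_{w\ne1}\mathbf 1\{y_w>y_{\hat w}\}\,\big(-\partial_2\kappa(y_{\hat w},y_w)\big)\,dy_w$$
is a probability measure. For a line $e$ between $v$ and $w$ write $\kappa_e=\kappa(y_v,y_w)$.

**Proposition III.3.** *For every connected diagram $\gamma$,*
$$\sum_{T\in\mathcal T,\ T\subset\gamma}\ \int d\nu_T(y)\prod_{e\in\gamma\setminus T}\kappa_e=1 .$$

*Proof.* We explore $\gamma$ from the root, as in first passage percolation. Suppose the vertices of a proper subset $U\ni1$ have received positions $y_v\le t_0$. Set $Q_U(t)=\prod\kappa(y_v,t)$, with one factor for each line of $\gamma$ from a vertex $v\in U$ to the complement of $U$. As $\gamma$ is connected, there is at least one factor. So $Q_U$ vanishes for large $t$, and
$$Q_U(t_0)=-\int_{t_0}^\infty Q_U'(t)\,dt .$$

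The product rule gives one term for each line from some $v\in U$ to some $w\notin U$. In that term, add the line to the tree and rename the integration variable $y_w$. The integrand is the product of

- the factor $-\partial_2\kappa(y_v,y_w)$,
- a factor $\kappa_e$ for each other line between $U$ and $w$,
- the factor $Q_{U\cup\{w\}}(y_w)$.

The lines from $w$ to the complement of $U\cup\{w\}$ could be inserted in the last factor because $\kappa(y_w,y_w)=1$.

Start from $1=Q_{\{1\}}(0)$ and repeat this step $p-1$ times. The result is a sum over trees $T\subset\gamma$ and over orderings of the vertices in which parents precede children. In each term the positions increase along the ordering. For fixed $T$, these regions partition $\{y_w>y_{\hat w}\text{ for all }w\ne1\}$ up to a null set. Tadpoles have $\kappa_e=1$, so the claim follows. ∎

### III.3 Proof of Theorem II.5

Insert Proposition III.3 into the definition of $\mathcal E_\ell$. For each line outside $T$, expand $\kappa_e=\sum_ju_j(y_v)u_j(y_w)$. This gives each such line a label $j$. Let $X_j$ be the set of legs on lines with label $j$, and let $v(a)$ be the vertex of the leg $a$. Then
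$$\mathcal E_\ell=\sum_{T\in\mathcal T}\sum_{(X_j)}\Big[\int d\nu_T(y)\prod_j\prod_{a\in X_j}u_j(y_{v(a)})\Big]\sum_{\gamma\sim(X_j)}\mathrm{Val}(T\cup\gamma),$$
where the $X_j$ are disjoint, avoid $T$, and contain $2\ell$ legs in total.

There are $\binom{n'}{2\ell}$ choices for $\bigcup_jX_j$. For each choice, the brackets are nonnegative and, by (III.3), add up to at most $(\sqrt2)^{2\ell}$. Lemma III.1 therefore gives
$$\|\mathcal E_\ell\|\le2^{\ell}\,|\mathcal T|\binom{n'}{2\ell}(b/2)^{2\ell}\,\mathfrak c^{p-1}\prod_v\|W_v\| .\tag{III.4}$$
This is (III.2) with $K=1$ and $\theta=1/\sqrt2$. Lemma III.2 completes the proof. ∎

## IV. Connected Pfaffians

Let $\Gamma$ be an antisymmetric matrix indexed by an ordered disjoint union of blocks $B_1,\dots,B_p$. Write $\Gamma_X$ for the principal submatrix on $X$. Pfaffians of odd size are zero. For a perfect matching $\gamma$, let $\Gamma(\gamma)$ be the corresponding signed term of $\mathrm{Pf}\,\Gamma$. Let $\mathrm{Pf}^c\,\Gamma$ be the sum of the $\Gamma(\gamma)$ for which $\gamma$ connects all the blocks.

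**Proposition IV.1.** *Assume that $|\mathrm{Pf}\,\Gamma_X|\le1$ for all $X$. Set $\delta_{vw}=\sum_{a\in B_v,\,a'\in B_w}|\Gamma_{aa'}|$. Then*
$$|\mathrm{Pf}^c\,\Gamma|\le2^{p-1}\sum_F\prod_{\{v,w\}\in F}\delta_{vw},$$
*where $F$ runs over the spanning trees of the complete graph on $\{1,\dots,p\}$.*

This resembles the bound of [FMN] on cumulants of random variables with a dependency graph, and the final count below also appears there. Here, however, small couplings must produce small factors. To achieve this we group the blocks by an auxiliary percolation. The probability that two groups stay apart then compensates for expanding in the coupling between them.

*Proof.* We work in the even part of the Grassmann algebra with one generator $\zeta_a$ for each index $a$. This algebra is commutative. Let $|\cdot|_1$ be the sum of the absolute values of the coefficients, which is submultiplicative. Let $\lambda(f)$ be the coefficient of the top monomial in $f$.

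For $v\le w$, let $x_{vw}$ be the sum of $\Gamma_{aa'}\zeta_a\zeta_{a'}$ over the pairs $a<a'$ that join $B_v$ and $B_w$. Then $|x_{vw}|_1=\delta_{vw}$ for $v\ne w$. For $Y\subset\{1,\dots,p\}$ set
$$Z(Y)=\exp\sum_{v\le w\text{ in }Y}x_{vw}.$$
Let $Z^c(Y)$ be the sum of the terms of $Z(Y)$ that connect $Y$. It is determined by the relations $Z(Y)=\sum_P\prod_{U\in P}Z^c(U)$, where $P$ runs over the partitions of $Y$. We have $\mathrm{Pf}^c\,\Gamma=\lambda(Z^c(\{1,\dots,p\}))$.

For any partition $P$, each coefficient of $\prod_{U\in P}Z(U)$ is, up to sign, a product of principal Pfaffians. Hence
$$\Big|\lambda\Big(f\prod_{U\in P}Z(U)\Big)\Big|\le|f|_1 .\tag{IV.1}$$

*Percolation.* Declare each pair $\{v,w\}$ open with probability $1-e^{-\delta_{vw}/2}$, independently. Let $\rho(U)$ be the probability that the open pairs inside $U$ connect $U$. A union bound gives
$$\rho(U)\le\sum_{F\text{ spanning tree of }U}\ \prod_{\{v,w\}\in F}\tfrac12\delta_{vw}.\tag{IV.2}$$

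For a pair $g=\{U,U'\}$ of parts of a partition, let $x_g$ and $\delta_g$ be the sums of $x_{vw}$ and $\delta_{vw}$ over the pairs joining $U$ and $U'$. Set
$$h_g(s)=s\,x_g-\min(s,\tfrac12)\,\delta_g .$$
The open clusters in $Y$ form the partition $P$ with probability $\prod_{U\in P}\rho(U)\prod_ge^{-\delta_g/2}$. These probabilities add up to one, so
$$Z(Y)=\sum_P\prod_{U\in P}\rho(U)Z(U)\prod_ge^{h_g(1)} .$$

*Interpolation.* The Brydges–Kennedy forest formula [BK], [AR, Theorem III.1] gives
$$\prod_ge^{h_g(1)}=\sum_{F\text{ forest on }P}\int_{[0,1]^F}ds\,\prod_{g\in F}h_g'(s_g)\prod_ge^{h_g(s^F_g)} .$$
Here $s^F_g$ is the minimum of $s$ along the path in $F$ between the two ends of $g$, and is $0$ if there is no such path. The formula is stated for smooth functions and extends to our piecewise linear $h_g$ by approximation.

Since $h_g(0)=0$, each term factorizes over the components of $F$. By the uniqueness of $Z^c$,
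$$Z^c(Y)=\sum_P\prod_{U\in P}\rho(U)\sum_{F\text{ spanning tree of }P}\int ds\,\prod_{g\in F}h'_g(s_g)\Big[\prod_{U\in P}Z(U)\prod_ge^{h_g(s_g^F)}\Big].$$

*Estimate.* Fix $P$, $F$ and $s$. Merge the parts of $P$ along the edges $g\in F$ with $s_g>\frac12$, and call the resulting partition $P'$. The two ends of $g$ are merged exactly when $s^F_g>\frac12$. So the bracket equals $f\prod_{U\in P'}Z(U)$, with
$$f=\prod_g\exp\Big[\big(s^F_g-\mathbf 1\{s_g^F>\tfrac12\}\big)x_g-\min(s^F_g,\tfrac12)\,\delta_g\Big].$$
Since $|s-\mathbf 1\{s>\frac12\}|\le\min(s,\frac12)$, we have $|f|_1\le1$. Also $\int_0^1|h'_g(s)|_1\,ds\le\frac32\delta_g$. By (IV.1),
$$|\mathrm{Pf}^c\,\Gamma|\le\sum_P\prod_{U\in P}\rho(U)\sum_{F\text{ spanning tree of }P}\ \prod_{g\in F}\tfrac32\delta_g .$$

Insert (IV.2) and expand each $\delta_g$. The terms correspond one to one to the spanning trees of $\{1,\dots,p\}$ in which each edge is marked as lying within a part or between parts. The two marks carry the weights $\frac12\delta_{vw}$ and $\frac32\delta_{vw}$, which add up to $2\delta_{vw}$. ∎

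**Proof of Theorem II.6.** By Lemma III.2, it suffices to prove (III.2) with $\theta=\frac12$ and $K=3^q$, where $q=p-1$. If $2\ell\le3q$, this follows from (III.4), because $2^{3/2}<3$. So assume $2\ell>3q$, and set $k=2q+2\ell$.

Sort the diagrams of $\mathcal E_\ell$ by the set $B_v$ of legs used at each vertex $v$. Then $\sum_v|B_v|=k$. Before antisymmetrization and up to sign, the contribution of a given $(B_v)$ is the product of the kernels of the $W_v$ with $\mathrm{Pf}^c[C_{i_ai_{a'}}]$, summed over $i_a\in\mathcal J$ for all $a\in\bigcup_v B_v$.

By Definition II.3(i), Proposition IV.1 applies to $(2/b)^2C_{i_ai_{a'}}$. It bounds $|\mathrm{Pf}^c[C_{i_ai_{a'}}]|$ by $2^q(b/2)^{2\ell}$ times a sum of products $\prod|C_{i_ai_{a'}}|$. There is one product for each spanning tree together with a choice of legs $a\in B_v$, $a'\in B_w$ for each of its edges $\{v,w\}$. A leg may be chosen more than once. By Cayley's formula there are $k^{p-2}\prod_v|B_v|$ products. By Definition II.3(ii)–(iv), each contributes a seminorm of at most $\mathfrak c^{q}\prod_v\|W_v\|$.

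Now $\sum_{(B_v)}\prod_v|B_v|=n_1\cdots n_p\binom{n-p}{k-p}$. Comparing with (III.1), we obtain (III.2) with $\theta=\frac12$ and
$$K=2^q\,k^{p-2}\frac{(2\ell)!}{(k-p)!}=2^q\prod_{i=1}^{q-1}\frac{2\ell+2q}{2\ell+i}.$$
Pair $i$ with $q-i$. Since $2\ell>3q$,
$$\frac{(2\ell+2q)^2}{(2\ell+i)(2\ell+q-i)}\le\frac{(2\ell+2q)^2}{2\ell(2\ell+q)}\le\frac{25}{12}<\frac94 .$$
Hence $K\le3^q$. ∎

## V. Lower Bounds

All systems in this section have finite dimensional $V$, real valued seminorms, $\mathfrak c=1$ and $b=2$.

### V.1 Proof of Theorem II.8(i)

Take a finite $n$-regular graph of girth greater than $P$. Give $V$ one generator for each half-edge. Let $C=\pm1$ between the two halves of an edge, and $C=0$ otherwise. Let $W$ be the sum, over the nodes, of the product of the $n$ generators at the node. Then ${:}W{:}=W$ and $\|W\|=1/n$.

Choose a node for each of $p\le P$ vertices. A connected diagram of nonzero value maps distinct lines at a vertex to distinct edges at its node. By the girth condition, it is a tree and the map is injective. So $\Omega^{(p)}_C(W)$ is a sum over subtrees with $p$ nodes. Each subtree contributes, up to sign, the product of its $r=(n-2)p+2$ unused half-edges. Different subtrees give different monomials.

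The number of these monomials that contain a given generator is the Fuss–Catalan number $\frac{((n-1)p)!}{p!\,(r-1)!}$. Therefore
$$\|\Omega^{(p)}_C(W)\|=\frac{((n-1)p)!}{p!\,r!}.$$
Since $N'(W;\alpha)=2^{n-2}\alpha^{n-1}$, this says that $N(\Omega_C^{(p)}(W);\alpha)=\tau_p(W;\alpha)$. ∎

### V.2 The cost of Wick ordering

For a block matrix $\Gamma$, let $\Gamma^\circ$ be obtained by setting the diagonal blocks to zero.

**Lemma V.1.** *For each $0<\theta<1$ there is an antisymmetric matrix $\Gamma$, with $p$ blocks of some even size $k$, such that $|\mathrm{Pf}\,\Gamma_X|\le1$ for all $X$ and $|\mathrm{Pf}\,\Gamma^\circ|\ge(2\theta)^{kp}$.*

*Proof. One block.* Fix an even $k$. Define $k\times k$ matrices by
$$H_{ij}=\mathrm{sgn}(j-i),\qquad D_{ij}=\big((-1)^{i+j}-1\big)\,\mathrm{sgn}(j-i).$$
The matrix $D$ only couples odd to even indices. This coupling is $-2$ times the $\frac k2\times\frac k2$ matrix with $1$ on and above the diagonal and $-1$ below it. Adding its first row to the others shows that the latter has determinant $2^{k/2-1}$. So $|\mathrm{Pf}\,D|=2^{k-1}$.

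For $0\le t\le1$, all principal Pfaffians of $H+tD$ are bounded by one. To see this, consider the orthogonal matrices
$$\sigma_i=\begin{pmatrix}\sqrt{1-t}&(-1)^i\sqrt t\\(-1)^i\sqrt t&-\sqrt{1-t}\end{pmatrix}.$$
They obey $\sigma_i\sigma_j+\sigma_j\sigma_i=2(H+tD)_{ij}$ for $i<j$. The Pfaffian on $i_1<\dots<i_{2r}$ equals $\frac12\mathrm{tr}\,\sigma_{i_1}\cdots\sigma_{i_{2r}}$, since both satisfy the same expansion along the first index.

*Coupling the blocks.* Fix $0<\epsilon<1$ and an integer $L\ge2\sqrt k/\epsilon^2$. Let $r_1$ be a power of $2$, large in terms of $k,\epsilon,L$. Set $r_{l+1}=r_l^8$ and $p=r_{L+1}$. Label the blocks by the group $\mathbb Z_2^{\log_2p}$.

We use low rank approximations to the identity, of Johnson–Lindenstrauss type. For each $l\le L$ choose $r_l$ independent random characters $\chi$, and let $G^l_{vw}$ be the mean of $\chi(v)\chi(w)$ over them. Then $G^l$ is positive semidefinite, has unit diagonal, and has rank at most $r_l$. By Hoeffding's inequality, the condition
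$$|G^l_{vw}|\le r_l^{-1/3}\qquad\text{for all } l \text{ and all } v\ne w$$
fails with probability at most $2Lp\exp(-\frac12r_1^{1/3})<1$. Fix characters for which it holds. Set
$$G=\tfrac1L\textstyle\sum_lG^l,\qquad\Gamma=1\otimes H+G\otimes D .$$

The characters diagonalize $G$, and its nonzero eigenvalues are at least $p/(Lr_L)\ge2$. Since $\Gamma^\circ=(G-1)\otimes D$,
$$|\mathrm{Pf}\,\Gamma^\circ|=|\det(G-1)|^{k/2}\,|\mathrm{Pf}\,D|^p\ge2^{(k-1)p}.$$

*Principal Pfaffians.* Let $|X|=n\ge2$. Call $l$ *low* if $r_l^2\le n$, and *high* if $r_l\ge n^4$. At most one $l$ is neither. With $t$ the fraction of high $l$, write
$$\Gamma=1\otimes(H+tD)+E^{\rm hi}+E^{\rm mid}+E^{\rm lo},\qquad E^{\rm hi}=\tfrac1L\sum_{l\text{ high}}(G^l-1)\otimes D .$$
Here $E^{\rm lo}$ is the sum of $\frac1LG^l\otimes D$ over the low $l$, and $E^{\rm mid}$ is the remaining term, if there is one. Let $Y\subset X$.

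- The absolute row sums of $E^{\rm hi}_X$ are at most $2r_1^{-1/12}\le\epsilon^2$. So $|\mathrm{Pf}\,E^{\rm hi}_Y|\le\epsilon^{|Y|}$.
- The rows of $D$ have length at most $2\sqrt k$. Gram's inequality gives $|\mathrm{Pf}\,E^{\rm mid}_Y|\le(2\sqrt k/L)^{|Y|/2}\le\epsilon^{|Y|}$.
- In the same way, $|\mathrm{Pf}\,E_Y^{\rm lo}|\le k^{|Y|}$. This Pfaffian vanishes when $|Y|$ exceeds the rank of $E^{\rm lo}$, which is at most $kLn/r_1$. So $|\mathrm{Pf}\,E_Y^{\rm lo}|\le\epsilon^{|Y|}(k/\epsilon)^{kLn/r_1}\le\epsilon^{|Y|}(1+\epsilon)^n$.

The expansion $\mathrm{Pf}(E+E')_X=\sum_{Y\subset X}\pm\,\mathrm{Pf}\,E_Y\,\mathrm{Pf}\,E'_{X\setminus Y}$ now gives
$$|\mathrm{Pf}\,\Gamma_X|\le(1+3\epsilon)^n(1+\epsilon)^n .$$
Divide $\Gamma$ by $(1+3\epsilon)^2(1+\epsilon)^2$. If $k$ was chosen large and $\epsilon$ small, the result has the required properties. ∎

**Proof of Theorem II.8(ii).** Choose $\theta<\theta'<1$ and apply Lemma V.1 with $\theta'$. By taking direct sums of copies of $\Gamma$, we may let $k\to\infty$ with $p$ fixed.

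Let $V$ have generators $\xi_a$ with covariance $\Gamma$. For each block, add $j$ generators $\eta$ on which $C$ vanishes, where $j=\alpha k/\theta'+O(1)$ is even. The *pattern* of a tuple of indices is the set of positions occupied by indices of $\xi$'s. For $n\ge1$, let $\|\varphi\|$ be the maximum, over patterns, of the sum of $|\varphi|$ over the tuples with that pattern. The conditions of Definition II.3 hold pattern by pattern, so this is a kernel system.

Let $W$ be the sum, over the blocks, of the product of the $k+j$ generators of the block. The antisymmetric kernel of each product is spread evenly over $\binom{k+j}k$ patterns. So
$$N(W;\alpha+\theta)\le p\,\big(2(\alpha+\theta)\big)^{k+j}\binom{k+j}k^{-1}.$$

The Pfaffian of $\Gamma^\circ$ is a sum, over at most $p^p$ partitions, of products of connected Pfaffians. Hence some set of $q$ blocks, $2\le q\le p$, has a connected Pfaffian of modulus at least $p^{-p}(2\theta')^{kq}$. Up to sign, this is the coefficient in $\Omega_C^{(q)}({:}W{:})$ of the product of the $\eta$'s of those blocks. That monomial has a single pattern. By Stirling's formula,
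$$\frac{N(\Omega^{(q)}_C({:}W{:});\alpha)}{N(W;\alpha+\theta)^q}\ge\frac1{4p^{2p}}\bigg[\binom{k+j}k\frac{\theta'^{\,k}\alpha^j}{(\alpha+\theta)^{k+j}}\bigg]^q=\Big(\frac{\alpha+\theta'}{\alpha+\theta}\Big)^{(k+j)q}e^{-o(k)} .$$
This tends to infinity while $q$ stays bounded. ∎

### V.3 General seminorms

We first reduce the construction of a system to a question about multigraphs. Let $B$ be a set of legs, with $k_v$ legs at the vertex $v$, $1\le v\le p$. Let $\Lambda$ be a function on the perfect matchings of $B$ that depends only on the induced multigraph and vanishes when this is disconnected. Suppose that
$$\Big|\sum_{\gamma\sim(X_j)}\Lambda(T\cup\gamma)\Big|\le\mu\tag{V.1}$$
for every tree $T$ in $B$ and every partition $(X_j)$ of the other legs of $B$. Let $\Lambda^\circ$ be the sum of $\Lambda$ over the perfect matchings without tadpoles.

**Lemma V.2.** *For each even $n\ge\max_v k_v$ there are a system and an even $W$ of degree $n$ with $\|W\|\le p$, such that the part of $\Omega^{(p)}_C({:}W{:})$ of degree $np-|B|$ has seminorm at least $\mu^{-1}|\Lambda^\circ|\prod_v\binom n{k_v}$.*

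*Proof.* Let $C$ be the standard symplectic form on $V=\mathbb C^{2np}$. Let $A$ be the polynomial algebra on generators $a_{v,I}$ of degree two, where $I$ runs over the $n$-element subsets of the basis. Set $W_v=\sum_Ia_{v,I}\xi_I$ and $W=\sum_vW_v$.

*The functional.* The values of the multigraphs with $|B|/2$ lines on $W_1,\dots,W_p$ are linearly independent. Indeed, given one multigraph, specialize each $W_v$ to a monomial, using a separate symplectic pair for each line and for each free leg. Then only this multigraph has a nonzero value.

So there is a linear functional $\mathcal L$ on $A_{2p}\otimes V^{\otimes(np-|B|)}$ with the following properties.

- It factors through antisymmetrization.
- It vanishes on terms that are not linear in each of the $p$ families $a_{v,\cdot}$.
- It sends $\mathrm{Val}(\gamma)$ to $\Lambda(\gamma)$ if $\gamma$ uses $k_v$ legs at each $v$, and to $0$ otherwise.

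*The seminorms.* Start from the $W_v$ and from $\epsilon$ times the basis monomials of the spaces $A_m\otimes V^{\otimes r}$. Call a tensor *elementary* if it arises from these by repeated permutations, contractions and integrations as in Definition II.1. Let $\|f\|$ be the infimum of $\sum_i|z_i|$ over the representations $f=\sum_i z_if_i$ with $f_i$ elementary. For $m=r=0$ set $\|f\|=0$. By construction this is a system with $\mathfrak c=1$ and $b=2$, and $\|W\|\le p$.

We claim that, for small $\epsilon$, $|\mathcal L(f)|\le\mu$ for every elementary $f$ in the domain of $\mathcal L$.

Suppose first that $f$ involves one of the monomials. The three operations do not increase the product of the $\ell_1$ norms of the coefficients, and $f$ involves at most $p$ factors $W_v$. So $\mathcal L(f)=O(\epsilon)$, uniformly in $f$.

Otherwise, $\mathcal L(f)=0$ unless each $W_v$ occurs exactly once. In that case the antisymmetrization of $f$ is $\pm\sum_{\gamma\sim(X_j)}\mathrm{Val}(T\cup\gamma)$ for some $T$ and $(X_j)$. Then either $\mathcal L(f)=0$ or (V.1) applies.

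Thus $|\mathcal L|\le\mu\|\cdot\|$. Finally, $\mathcal L$ takes the value $\Lambda^\circ\prod_v\binom n{k_v}$ on the stated part of $\Omega_C^{(p)}({:}W{:})$. ∎

We build $\Lambda$ by colouring the lines red and blue. Red lines will be suppressed in small sets $X_j$ and blue lines in large ones. The choice of colours will then cost little in (V.1), while it gains a factor $2$ per leg in $\Lambda^\circ$. The red weight provides a further gain.

**The red weight.** Let $\Theta$ be the graph formed by two cycles of length $8$ with one edge in common. It has 14 nodes and 15 edges. Call the common edge and the two edges opposite to it *rungs*. Removing the rungs leaves two paths of seven nodes, the two *sides*. Put antisymmetric entries $\pm1$ on the edges so that, on each 8-cycle, the two perfect matchings cancel in the Pfaffian.

A proper subset of the nodes spans at most one cycle, which is an 8-cycle. So its Pfaffian is $0$ or $\pm1$. The whole graph has three perfect matchings. One contains all three rungs. Each of the others contains one rung and differs from the first along an 8-cycle. Thus, if the rungs are multiplied by $s$, the Pfaffian is $\pm(2s-s^3)$. At $s=1$ all principal Pfaffians are bounded by one, whereas
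$$\max_{0\le s\le1}\,(2s-s^3)=\sqrt{32/27}.\tag{V.2}$$

Divide the nodes into *classes*. The three rung ends on either side form a *large* class, and each other node is a class by itself. No edge lies within a class.

Let $h$ be a large even integer and $M=h^2$. Let $\Gamma$ be the direct sum of $M$ copies of this matrix. Take $p=14h$ vertices, $h$ for each node of $\Theta$. Each vertex inherits a side and a class.

For a diagram $\gamma$, let $R_0(\gamma)$ be the average of $\Gamma(\pi\gamma)$ over all class preserving bijections $\pi$ from the legs used by $\gamma$ to the indices of $\Gamma$. It is zero if there is no such bijection. It depends only on the number of lines between each pair of classes.

If $\gamma$ has a line $e$ between the two large classes, set $R(\gamma)=R_0(\gamma\setminus e)$. This does not depend on the choice of $e$. Otherwise set $R(\gamma)=0$.

**The blue weight.** On each side fix a path through its $7h$ vertices. Let $d_v\in\{1,2\}$ be the degree of $v$ in its path. Define a matrix $\Gamma'$, with $h+d_v$ indices at the vertex $v$, as the direct sum of

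- one copy of $J\otimes\omega_h$ for each side, and
- one copy of $\omega_2$ for each edge of the two paths.

Here $J$ is the $7h\times7h$ matrix of ones and $\omega_r$ is the standard symplectic matrix of size $r$.

The matrix $J\otimes\omega_h$ has only $h$ distinct rows. So the principal Pfaffians of $\Gamma'$ are $0$ or $\pm1$, and they vanish on sets of more than $2h+2p=30h$ indices. Moreover
$$|\mathrm{Pf}\,\Gamma'^{\circ}|=|\det(J-1)|^h\ge1 .$$
Let $R'(\gamma)$ be the average of $\Gamma'(\pi\gamma)$ over all vertex preserving bijections $\pi$. Again it is zero if there are none.

**Proof of Theorem II.8(iii).** Set $k_v=2h+d_v$, and increase this by one at one vertex of each large class. Then $|B|=28h^2+O(h)$. Define
$$\Lambda(\gamma)=\sum_{\gamma'\subset\gamma}R(\gamma')\,R'(\gamma\setminus\gamma').$$
In a nonzero term, the blue lines contain both paths and a red line joins the two sides. So $\Lambda$ vanishes on disconnected multigraphs.

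*Lower bound on $\Lambda^\circ$.* There are $\prod_v\binom{k_v}{h+d_v}=2^{|B|}e^{-o(h^2)}$ choices for the set of blue legs. For each of them, the sum of $R'$ over the blue matchings without tadpoles is $\mathrm{Pf}\,\Gamma'^\circ$.

Red matchings with tadpoles have weight zero. Each large class has $3M+1$ red legs. A red matching with $r+1$ lines between the large classes can be written as $e\cup\gamma_0$ in $r+1$ ways, and $\frac1{r+1}=\int_0^1s^r\,ds$. So the sum of $R$ over the red matchings is
$$\pm(3M+1)^2\int_0^1(2s-s^3)^M\,ds ,$$
with a sign that does not depend on the choice of blue legs. By (V.2), with $\theta_0=(32/27)^{1/56}$,
$$|\Lambda^\circ|\ge(2\theta_0)^{|B|}\,e^{-o(h^2)} .$$

*Proof of (V.1) with $\mu=e^{o(h^2)}$.* The tree $T$ has a line $e$ between the two sides. In a nonzero term, $e$ is red and joins the large classes. Treat the other lines of $T$ as additional sets $X_j$ of size two. Let $Y_j\subset X_j$ be the set of red legs. The sum in (V.1) becomes
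$$\sum_{(Y_j)}\Big[\sum_{\gamma\sim(Y_j)}R_0(\gamma)\Big]\Big[\sum_{\gamma\sim(X_j\setminus Y_j)}R'(\gamma)\Big].$$
Each bracket is an average of signed products of principal Pfaffians, and so has modulus at most one. Call $X_j$ *small* if $|X_j|\le h^{3/2}$.

There are $O(h^{1/2})$ sets that are not small. The second bracket vanishes unless each of them has at most $30h$ blue legs. This leaves $e^{O(h^{3/2}\log h)}$ colourings of these sets.

Suppose the small sets contain $2t$ red legs. The first bracket is bounded by the probability that $\pi$ maps some matching of these legs, within the small sets, to edges of $\Gamma$. There are at most $h^{3t/2}$ such matchings.

For a given matching, at most $(30M)^t$ placements of its $2t$ legs send all its lines to edges. Each class has at least $M$ indices, and $m(m-1)\cdots(m-i+1)\ge(m/e)^i$ for $i\le m$. So there are at least $(M/e)^{2t}$ placements, all equally likely. The first bracket is therefore at most
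$$\big(30e^2h^{3/2}/M\big)^t\le(15h^{-1/4})^{2t}.$$
Summing over the colourings of the small sets gives at most $(1+15h^{-1/4})^{|B|}=e^{o(h^2)}$. This proves (V.1).

*Conclusion.* Apply Lemma V.2 with an even $n=2h(1+\alpha/\theta_0)+O(1)$. By Stirling's formula,
$$N\big(\Omega_C^{(p)}({:}W{:});\alpha\big)\ge e^{-o(h^2)}\prod_v\binom n{k_v}(2\alpha)^{n-k_v}(2\theta_0)^{k_v}=e^{-o(h^2)}(2\alpha+2\theta_0)^{np}.$$
On the other hand, for any fixed $K$,
$$K^pN(W;\alpha+\theta)^p\le e^{o(h^2)}(2\alpha+2\theta)^{np}.$$
Since $np\ge28h^2$, no $\theta<\theta_0$ is admissible. ∎

## Appendix A: Gram Covariances

For a Gram covariance, most principal Pfaffians are exponentially smaller than Gram's bound. This leaves enough room to remove $\varepsilon$.

**Proposition A.1.** *Use the $L_1$–$L_\infty$ norm. Assume that $C_{ij}=\langle f_i,g_j\rangle$ with vectors of length at most $S$, and let $b=2S$. For each $\alpha>0$ there are $\theta<\frac12$ and $K$, depending only on $\alpha$, such that for all $p\ge2$ and all even $W$*
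$$N\big(\Omega_C^{(p)}(W);\alpha\big)\le K\,\tau_p(W;\alpha+\theta).$$
*In particular, $\Omega_C$ is analytic and bounded in $N(\,\cdot\,;\alpha)$ on the ball $N(W;\alpha+\frac12)<\frac14(\frac12-\theta)^2$.*

The weight $\alpha b$ of a leg thus shifts by exactly the Gram constant $S$.

*Proof.* Insert Proposition III.3 into $\mathcal E_\ell$. Fix $T$, $y$ and the indices $i_a$ of all legs. The $n'$ legs outside $T$ carry the antisymmetric matrix
$$\Gamma_{aa'}=\kappa(y_{v(a)},y_{v(a')})\,C_{i_ai_{a'}}.$$
The lines outside $T$ that use a given set $X$ of $2\ell$ legs add up to $\pm\mathrm{Pf}\,\Gamma_X$.

The matrix $\Gamma$ has Gram constant $S$, so its trace norm is at most $n'S^2$. Its singular values $s_1,\dots,s_{n'/2}$ each occur twice, and hence $\sum_is_i\le n'S^2/2$. The sum $\sum_{|X|=2\ell}|\mathrm{Pf}\,\Gamma_X|^2$ is invariant under unitary congruence. Passing to the normal form shows that it is the $\ell$-th elementary symmetric function of the $s_i^2$.

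Put $\phi=2\ell/n'$. A product of $\ell$ of the $s_i$ is at most $(S^2/\phi)^\ell$. By Maclaurin's inequality, the sum of all such products is at most $\binom{n'/2}\ell S^{2\ell}$. The Cauchy–Schwarz inequality and the entropy bound on binomial coefficients give
$$\sum_{|X|=2\ell}|\mathrm{Pf}\,\Gamma_X|\le S^{2\ell}\Big[\binom{n'}{2\ell}\binom{n'/2}\ell\phi^{-\ell}\Big]^{1/2}\le S^{2\ell}\,w(\phi)^{n'},$$
where $w(\phi)=\phi^{-\phi}(1-\phi)^{-\frac34(1-\phi)}$.

The argument held fixed in the $L_1$–$L_\infty$ norm belongs to one of the $n'$ legs outside $T$. For each choice of this leg, sum first over $X$ and then over the indices along $T$. This yields
$$\|\mathcal E_\ell\|\le n'\,|\mathcal T|\,S^{2\ell}\,w(\phi)^{n'}\,\mathfrak c^{p-1}\prod_v\|W_v\| .$$

Set $\alpha_*=\max_{0\le\phi\le1}\alpha^{1-\phi}2^{-\phi}w(\phi)$. If the constant $\frac34$ in $w$ were $1$, this maximum would be $\alpha+\frac12$, attained only at the interior point $\phi=1/(2\alpha+1)$. Therefore $\alpha_*<\alpha+\frac12$.

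Choose $\theta<\frac12$ with $\alpha+\theta>\alpha_*$, and $K$ such that $n'^2\alpha_*^{n'}\le K(\alpha+\theta)^{n'}$ for all $n'$. Summing over $\ell$ as in Lemma III.2 proves the bound. The last statement follows as in Corollary II.7, together with $N(\Omega^{(1)}_C(W);\alpha)\le N(W;\alpha+\frac12)$. ∎

## Notation

| Symbol | Description | Reference |
|---|---|---|
| $\mathfrak c$, $b$ | contraction bound, integral bound | Definition II.1 |
| $N$, $\tau_p$ | norm, tree majorant | Definition II.2 |
| $\Omega_C^{(p)}$ | term of order $p$ in $\Omega_C$ | §II.2 |
| $\mathcal E_\ell$ | sum of connected diagrams with $p-1+\ell$ lines | §III.1 |
| $\mathcal T$, $n'$ | set of trees, number of legs outside a tree | §III.1 |
| $\gamma\sim(X_j)$ | $\gamma$ pairs off each $X_j$ | §III.1 |
| $\kappa$, $\nu_T$ | interpolation kernel and measure | §III.2 |
| $\mathrm{Pf}^c$ | connected Pfaffian | §IV |
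| $\Gamma^\circ$ | $\Gamma$ without its diagonal blocks | §V.2 |
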